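\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathcal]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\mX}{\mathcal X}
\newcommand{\bE}{\mathbb E}
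\newcommand{\bO}{\mathbb O}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathrm h}
\newcommand{\hh}{\mathrm h_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Mor}{\mathsf{Mor}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Psh}{Psh}

\begin{document}
\raggedbottom

\title{Rigidity of formal category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy $2$-category of $\infty$-categories enriched in a presentably monoidal $\infty$-category $\mV$ is shown to determine the $(\infty,2)$-category it comes from: every biequivalence with the homotopy $2$-category of an $\infty$-cosmos lifts to an equivalence, uniquely up to homotopy. We prove such rigidity also for profunctors, for stable, presentable and internal $\infty$-categories, and for ring spectra and their bimodules.

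As a consequence, the proarrow equipment of weakly $\mV$-enriched categories, which is an ordinary double category, is a complete invariant of the monoidal $\infty$-category $\mV$. Every equivalence between two such equipments is a change of base.

Behind these results is a coherence theorem. In the case of profunctors it says that an arbitrary pseudofunctor out of their homotopy $2$-category can be made homotopy coherent on every small diagram.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The formal approach to $\infty$-categories works in an ordinary $2$-category, or an ordinary double category, obtained by discarding all homotopies between natural transformations. We prove that for enriched $\infty$-categories, and for many other kinds, what remains determines what was discarded.

\subsubsection{The question}
An $(\infty,2)$-category $\mK$ has a homotopy $2$-category $\hh\mK$. Riehl and Verity \cite{RV22} develop a large part of $\infty$-category theory in $\hh\mK$, and in a virtual equipment of modules, when $\mK$ is an $\infty$-cosmos. They show that equivalent $\infty$-cosmoi have equivalent formal category theories. Leoncini \cite{Leo26} brings enrichment into this picture, attaching to a monoidal model category $\bV$ an equipment $\bE_{\bV}$ of $\bV$-categories, weak functors and derived profunctors.

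When do two bases have the same formal category theory? The introduction of \cite{Leo26} records, under suitable hypotheses, a necessary condition (a monoidal equivalence of homotopy categories) and a sufficient one (a symmetric monoidal Quillen equivalence). All the higher homotopy theory of the base lies between the two. Similarly, one can ask for the converse of Riehl and Verity's invariance theorem: does $\hh\mK$ determine $\mK$?

In both questions the given equivalence is abstract. It carries only the finite list of coherences of a pseudofunctor, and the problem is to produce a functor of $(\infty,2)$-categories from it. For general $\mK$ this is impossible, even if $\mK$ is presentable (Remark~\ref{rem:sharp}).

\subsubsection{Overview and results}
\noindent\newline

\emph{\textbf{Theorem (\ref{th:rigidity}, \ref{th:examples}).} Let $\mK$ be one of the $(\infty,2)$-categories in the table below, and let $\mL$ be any $(\infty,2)$-category with the indicated limits, for instance any $\infty$-cosmos. Every biequivalence $\hh\mK\to\hh\mL$ lifts to an equivalence $\mK\to\mL$, and the space of lifts is $2$-connected.}

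\begin{center}
\renewcommand{\arraystretch}{1.3}\small
\begin{tabular}{lll}
\hline
$\mK$ & \textbf{Objects and $1$-cells} & \textbf{Limits in $\mL$}\\
\hline
$\Cat_{\mV}$ & $\mV$-enriched $\infty$-categories, functors & cotensors, pullbacks\\
$\Pro_{\mV}$ & $\mV$-enriched $\infty$-categories, profunctors & cotensors\\
$\Mod_{\mV}$ & presentable $\mV$-modules, linear left adjoints & cotensors\\
$\Mor_{\mV}$ & algebras in a semiadditive $\mV$, bimodules & cotensors\\
$\Cat^{\mathrm{ex}}$ & small stable $\infty$-categories, exact functors & cotensors\\
$\Fun(\mD,\Cat_\infty)$ & diagrams of $\infty$-categories, transformations & cotensors, pullbacks\\
$\Cat(\mX)$ & $\infty$-categories in an $\infty$-topos $\mX$, functors & cotensors, pullbacks\\
\hline
\end{tabular}
\end{center}
\medskip

Here $\mV$ is any presentably monoidal $\infty$-category, and only the cotensors by $\Delta^1$ and $S^1$ are needed. The table includes $(\infty,n)$-categories for $n\ge1$, dg and spectral categories, presentable $\infty$-categories, and the derived Morita bicategories of ring spectra and of dg algebras. Theorem~\ref{th:rigidity} itself has intrinsic hypotheses, which we verify in these cases.

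Let $\bE(\mV)$ be the equipment $\hh\Cat_{\mV}\to\hh\Pro_{\mV}$.\\

\emph{\textbf{Theorem \ref{th:equipments}.} For presentably monoidal $\infty$-categories $\mV$ and $\mW$, change of base is a bijection between the equivalence classes of monoidal equivalences $\mV\to\mW$ and those of equipment biequivalences $\bE(\mV)\to\bE(\mW)$.}\\

For model categories to which Haugseng's rectification theorem applies, this closes the gap described above: $\bE_{\bV}\simeq\bE_{\bW}$ exactly when $\bV$ and $\bW$ present the same monoidal $\infty$-category (Corollary~\ref{cor:strict}). We make no claim about bases whose homotopy theory is not presentable. It also follows that the dictionary of \cite{Leo26} between simplicial categories and quasicategories is the only possible one.

The existence of lifts on small diagrams does not depend on invertibility.\\

\emph{\textbf{Theorem (\ref{th:coherence}, \ref{th:examples}).} Let $\mK$ be $\Pro_{\mV}$, $\Mod_{\mV}$, $\Mor_{\mV}$ or $\Cat^{\mathrm{ex}}$. For every $(\infty,2)$-category $\mL$, every pseudofunctor $\hh\mK\to\hh\mL$ and every functor $\mA\to\mK$ with $\mA$ small, the composite $\mA\to\hh\mL$ lifts to $\mL$.}\\

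The idea of the proof is to store a whole coherent diagram in one object. Every small diagram in $\mK$ can be rewritten as a lax diagram indexed by a poset (\textbf{Section~\ref{sec:lifts}} and \textbf{Appendix~\ref{ap:posets}}). In the examples, such a lax diagram has a cocone $(f_i\colon x_i\to c)$ from which it is recovered by universal properties: its $1$-cell $x_i\to x_j$ is the right lifting of $f_i$ through $f_j$. A bare family of $1$-cells $f_i$ involves no coherence, so a pseudofunctor can transport it, and the universal properties then rebuild the diagram in $\mL$. This is \textbf{Section~\ref{sec:cocones}}. In \textbf{Section~\ref{sec:rigidity}} we assemble the lifts over small diagrams into a global one. \textbf{Section~\ref{sec:enriched}} treats the examples and the equipments, and \textbf{Section~\ref{sec:strict}} the strict models.

\subsubsection{Timeline and related work}
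Uniqueness of models has mostly been studied for triangulated categories. There it holds in important cases, by Schwede \cite{Sch07}, Lunts--Orlov \cite{LO10} and Canonaco--Neeman--Stellari \cite{CNS22}, and fails in others \cite{PP21}. The unicity theorems of To\"en \cite{Toe05} and Barwick--Schommer-Pries \cite{BSP21} start from axioms on an $\infty$-category of higher categories, so that the coherences are part of their input.

Closest in spirit to our results are the theorems of Renaudin \cite{Ren09} and Arlin \cite{Arl20}, which recover a presentable, respectively a small, $\infty$-category from its prederivator. Equivalences of prederivators are compatible by definition with the $2$-category of diagram shapes, and what is recovered is an $(\infty,1)$-category. We assume no such compatibility, and we recover the coherent composition of $1$-cells as well; for profunctors this includes the tensor product of the base.

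Riehl and Verity \cite{RV16} proved that an adjunction in a homotopy $2$-category can always be made coherent, and Harpaz--Nuiten--Prasma \cite{HNP19} approached this fact through Quillen cohomology. That result uses the special shape of the diagram. In Theorem~\ref{th:coherence} the shape is arbitrary, and the hypothesis concerns the $(\infty,2)$-category through which the diagram factors.

That a lax diagram can be read off from its collage is an old idea, found in Street \cite{Str81}, Carboni--Kasangian--Walters \cite{CKW87} and Niefield \cite{Nie12}. Higher categorical forms of it are the reconstruction theorem of Ayala--Mazel-Gee--Rozenblyum \cite{AMR24} and the lax matrices of Christ--Dyckerhoff--Walde \cite{CDW24}. Proposition~\ref{prop:existence} belongs to this line of work. Proposition~\ref{prop:poset} is a two-dimensional version of the fact that every $\infty$-category is a localization of a poset \cite{BK12}, \cite[\S6.3.7]{Ker}.

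\section{Homotopy 2-categories and lifts}\label{sec:lifts}

\subsubsection{Conventions}
By an $(\infty,2)$-category we mean a possibly large $\infty$-category enriched in $\infty$-categories. We write $\mK(x,y)$ for its hom $\infty$-categories and $\Map(u,v)$ for the space of $2$-cells $u\Rightarrow v$. When the $(\infty,2)$-category is called $\mK$, the latter spaces are assumed small. Limits and colimits are understood in the enriched sense. A $2$-connected space is in particular non-empty.

We use freely the enriched Yoneda lemma and the calculus of weighted limits \cite{Hin20,Hei23,Hei24}. The $\infty$-category $\Nat(G,G')$ of natural transformations between two functors is an end of hom $\infty$-categories. Hence, if $F$ is locally fully faithful, the functor $\Nat(G,G')\to\Nat(FG,FG')$ is fully faithful.

\subsection{The space of lifts}
The homotopy $2$-category $\hh\mL$ has hom-categories $\h\mL(x,y)$. Ordinary $2$-categories and pseudofunctors embed fully faithfully into $(\infty,2)$-categories, and $\hh$ is left adjoint to this embedding \cite{GHL22}. The spaces $\Map(\mA,\hh\mL)\simeq\Map(\hh\mA,\hh\mL)$ are $2$-truncated, and the map of cores $\mL^\simeq\to(\hh\mL)^\simeq$ is the $2$-truncation.

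\begin{definition}
Given a functor $\mA\to\hh\mL$, we write $\Lift(\mA)$ for the fiber over it of
\[\Map(\mA,\mL)\to\Map(\mA,\hh\mL).\]
\end{definition}

The functor $\Lift$ turns colimits of $(\infty,2)$-categories over $\hh\mL$ into limits of spaces.

A functor is \emph{conservative} if it reflects the invertibility of $1$-cells and of $2$-cells. Equivalently, it is right orthogonal to the collapse maps $C_1\to C_0$ and $C_2\to C_1$, where $C_k$ is the free $k$-cell. We call \emph{localizations} the functors in the left class of the resulting factorization system \cite[5.5.5.7]{HTT}. They are closed under composition, pushouts and colimits in the arrow category. They are epimorphisms, because the two collapse maps are. Since $\mL\to\hh\mL$ is conservative, we have the following.

\begin{lemma}\label{lem:localization}
A localization $\mA\to\mB$ over $\hh\mL$ induces an equivalence $\Lift(\mB)\to\Lift(\mA)$.
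\end{lemma}

\subsection{Lax diagrams}
For a simplicial set $X$, let $\bO(X)$ be the $(\infty,2)$-category presented by the simplicial category $\mathfrak C[X]$, its homs being regarded in the Joyal model structure. We identify posets with their nerves, and orient the $2$-cells as follows. For a poset $I$, the objects of $\bO(I)$ are the elements of $I$, and $\bO(I)(i,j)$ is the poset of finite chains with least element $i$ and greatest element $j$, ordered by \emph{reverse} inclusion. Composition is union of chains.

A \emph{lax diagram} in $\mK$ is a functor $\bO(I)\to\mK$, where $I$ is a small poset. It comprises objects $x_i$, $1$-cells $g_{ij}\colon x_i\to x_j$ for $i\le j$ with $g_{ii}=\id$, $2$-cells $g_{jk}g_{ij}\Rightarrow g_{ik}$, and higher coherences.

\begin{proposition}\label{prop:poset}
For every small $(\infty,2)$-category $\mA$ there are a small poset $I$ and a localization $\bO(I)\to\mA$.
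\end{proposition}

The proof is a subdivision argument, given in Appendix~\ref{ap:posets}.

\subsection{Absolute right liftings}
\begin{definition}
Let $f\colon b\to a$, $g\colon d\to a$ and $r\colon d\to b$ be $1$-cells of $\mL$. A $2$-cell $\rho\colon fr\Rightarrow g$ is an \emph{absolute right lifting} if, for all $u\colon z\to b$ and $v\colon z\to d$, pasting with $\rho$ is an equivalence of spaces
\[\Map(u,rv)\to\Map(fu,gv).\]
A $1$-cell $f$ is \emph{fully faithful} if every $\mL(z,f)$ is so, that is, if the identity $2$-cell $f\circ\id\Rightarrow f$ is an absolute right lifting.
\end{definition}

The comma object $f\downarrow g$ represents the $\infty$-category of triples $(u,v,fu\Rightarrow gv)$. It exists if $\mL$ has pullbacks and cotensors by $\Delta^1$. For $\infty$-cosmoi the next lemma is due to Riehl and Verity \cite[\S3.5]{RV22}.

\begin{lemma}\label{lem:comma}
If $\mL$ has comma objects, the following are equivalent:
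\begin{itemize}
\item[(i)] $\rho$ is an absolute right lifting in $\mL$;
\item[(ii)] $\rho$ is an absolute right lifting in $\hh\mL$;
\item[(iii)] the $1$-cell $\id_b\downarrow r\to f\downarrow g$ induced by $\rho$ is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
Applying $\pi_0$ to (i) gives (ii). Isomorphism classes of $1$-cells $z\to f\downarrow g$ correspond to isomorphism classes of triples $(u,v,fu\Rightarrow gv)$ in $\hh\mL$. Thus (ii) implies (iii), by the Yoneda lemma in the homotopy $1$-category of $\mL$. Given (iii), apply $\mL(z,-)$ and take fibers over $(u,v)$ to obtain (i).
\end{proof}

\section{Exact cocones}\label{sec:cocones}

Let $I^\triangleright$ be the poset $I$ with a greatest element $\infty$ adjoined. A \emph{cocone} on a lax diagram $F\colon\bO(I)\to\mK$ is an extension of $F$ to $\bO(I^\triangleright)$. It has a vertex $c$, legs $f_i\colon x_i\to c$, and $2$-cells
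\[\rho_{ij}\colon f_jg_{ij}\Rightarrow f_i\qquad(i\le j),\]
where $\rho_{ii}$ is the identity. The $2$-category $\bO(I^\triangleright)$ is the collage of the presheaf $W_I=\bO(I^\triangleright)(-,\infty)$ on $\bO(I)$, so a cocone is the same as a natural transformation $W_I\to\mK(F-,c)$. In particular it can be composed with a $1$-cell out of $c$, or with a natural transformation into $F$. We call the $W_I$-weighted colimit of $F$ its \emph{lax colimit}.

\begin{definition}
A cocone is \emph{exact} if $\rho_{ij}$ is an absolute right lifting for all $i\le j$. It is \emph{adjoint} if every $f_j$ has a right adjoint $p_j$ and the mate $g_{ij}\Rightarrow p_jf_i$ of $\rho_{ij}$ is invertible for all $i\le j$. We say that $\mK$ \emph{has exact cocones}, respectively \emph{adjoint cocones}, if every lax diagram in $\mK$ admits one.
\end{definition}

An adjoint cocone is exact, since $\Map(u,p_jf_iv)\simeq\Map(f_ju,f_iv)$. Being adjoint is a condition in the homotopy $2$-category, and every pseudofunctor preserves it.

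\subsection{Existence}
We say that $\mK$ has \emph{local initial objects} if every $\mK(x,y)$ has an initial object and these are preserved by composition on either side.

\begin{proposition}\label{prop:existence}
Suppose that $\mK$ has local initial objects. If a lax diagram $F\colon\bO(I)\to\mK$ has a lax colimit $c$, then it has an adjoint cocone with vertex $c$.
\end{proposition}

\begin{proof}
Let $\mQ$ be the $(\infty,2)$-category of presheaves on $\bO(I)$ with values in $\infty$-categories with an initial object and functors preserving it. By hypothesis $y\mapsto\mK(F-,y)$ is a functor $\mK\to\mQ$. Let $T$ be its partial left adjoint, defined on the full subcategory of those $U$ for which $y\mapsto\mQ(U,\mK(F-,y))$ is corepresentable.

Write $X^\triangleleft$ for the result of freely adjoining an initial object $\bot$ to $X$, and consider
\[Y\colon\bO(I^\triangleright)\to\mQ,\qquad Y(j)=\bO(I^\triangleright)(-,j)^\triangleleft .\]
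By the Yoneda lemma, $TY$ is defined on $\bO(I)$ and agrees there with $F$. It is also defined at $\infty$, with value $c$. It therefore suffices to show that the cocone $Y$ is adjoint. This can be checked among strict poset-valued presheaves.

Omitting $\infty$ from chains, $Y(\infty)(k)$ consists of $\bot$ and of the finite chains in $I$ with least element $k$. The leg $f_j$ is the inclusion of $\bot$ and of the chains with greatest element $j$. Put $p_j(\bot)=\bot$ and
\[p_j(S)=\begin{cases}S\cup\{j\}&\text{if }\max S\le j,\\ \bot&\text{otherwise.}\end{cases}\]
This map is monotone. It is natural in $k$, since precomposition does not change the greatest element of a chain. For a chain $R$ from $k$ to $j$, we have $R\supseteq S$ if and only if $\max S\le j$ and $R\supseteq S\cup\{j\}$. Hence $f_j\dashv p_j$. For $i\le j$ both $p_jf_i$ and $g_{ij}$ send $R$ to $R\cup\{j\}$, so the mate is an identity.
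\end{proof}

\subsection{Lifting an exact cocone}
For $n\ge0$ write $\Lambda^n=\partial\Delta^n\star\Delta^0$. This is the last outer horn of the simplex $\Delta^n\star\Delta^0$, whose vertices we call $0,\dots,n,\infty$. Given $\lambda\colon\bO(\Lambda^n)\to\mM$, let $\Fill_{\mM}(\lambda)$ be the space of its extensions to $\bO(\Delta^n\star\Delta^0)$. The following is a variant of Joyal's theorem on special outer horns.

\begin{lemma}\label{lem:horn}
Let $n\ge2$, and suppose that the $2$-cell $\rho_{0n}\colon f_ng_{0n}\Rightarrow f_0$ of $\lambda$ is an absolute right lifting. Then $\Fill_{\mM}(\lambda)$ is contractible.
\end{lemma}

\begin{proof}
Present $\mM$ by a category enriched in quasicategories, and $\lambda$ by a simplicial functor. Let $Q=\mathfrak C[\Delta^n](0,n)$, a cube of dimension $n-1$. The hom from $0$ to $\infty$ in $\mathfrak C[\Delta^n\star\Delta^0]$ is $Q\times\Delta^1$, where $Q\times\{0\}$ consists of the chains containing $n$. One obtains $\mathfrak C[\Delta^n\star\Delta^0]$ from $\mathfrak C[\Lambda^n]$ by freely attaching first $Q$ and then $Q\times\Delta^1$ along their boundaries. A filler is therefore a pair of maps
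\[a\colon Q\to\mM(x_0,x_n),\qquad b\colon Q\times\Delta^1\to\mM(x_0,c),\qquad b|_{Q\times\{0\}}=f_na,\]
where $a$ is prescribed on $\partial Q$, and $b$ on $\partial Q\times\Delta^1\cup Q\times\{1\}$.

Put $B=\mM(x_0,c)$, and let $E=\mM(x_0,x_n)\times_BB^{\Delta^1}$ be the quasicategory of pairs $(g,f_ng\Rightarrow k)$. Let $t\colon E\to B$ be the isofibration recording $k$. Then $\Fill_{\mM}(\lambda)$ is the space of solutions of a lifting problem for $\partial Q\subset Q$ against $t$. The terminal vertex $\{0,n\}$ of $Q$ lies in $\partial Q$ and is sent to $e=(g_{0n},\rho_{0n})$. For $e'=(g,f_ng\Rightarrow k)$ the hypothesis gives
\[\Map_E(e',e)\simeq\Map(g,g_{0n})\times_{\Map(f_ng,f_0)}\Map(k,f_0)\simeq\Map_B(te',te).\]
Hence $E_{/e}\to E\times_BB_{/te}$ is a trivial fibration.

Every nondegenerate simplex of $Q$ outside $\partial Q$ has positive dimension and ends at the terminal vertex. Attach these simplices in order of dimension. For an $m$-simplex, the lifting problem against $t$ transposes to a lifting problem for $\partial\Delta^{m-1}\subset\Delta^{m-1}$ against the trivial fibration above. At each step the space of solutions is thus contractible.
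\end{proof}

\begin{proposition}\label{prop:liftcocone}
Let $\Psi\colon\bO(I^\triangleright)\to\hh\mL$ be a functor whose $2$-cells $\rho_{ij}$, for $i\le j$ in $I$, are represented by absolute right liftings of $\mL$. Then $\Lift(\bO(I^\triangleright))$ is $2$-connected.
\end{proposition}

\begin{proof}
The space $\Lift(\{\infty\})$ is a fiber of $\mL^\simeq\to\tau_{\le2}\mL^\simeq$, hence $2$-connected. The simplicial set $I^\triangleright$ is built from $\{\infty\}$ by attaching $\Delta^n\star\Delta^0$ along $\Lambda^n$ once for each nondegenerate $n$-simplex of $I$, in order of dimension. So it suffices to show that each of the corresponding maps
\[\Lift(\bO(\Delta^n\star\Delta^0))\to\Lift(\bO(\Lambda^n))\]
is an equivalence. Its fiber over a lift $\lambda$, with image $\bar\lambda$ in $\hh\mL$, is the fiber of
\begin{equation}\label{eq:fill}
\Fill_{\mL}(\lambda)\to\Fill_{\hh\mL}(\bar\lambda)
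\end{equation}
over the filler given by $\Psi$. Note that an absolute right lifting of $\mL$ is also one of $\hh\mL$.

If $n\ge2$, both spaces are contractible by Lemma~\ref{lem:horn}.

If $n=1$, they are the cores of the $\infty$-categories of pairs $(g,f_1g\Rightarrow f_0)$, formed in $\mL$ and in $\hh\mL$ respectively. The map \eqref{eq:fill} is bijective on components. The pair given by $\Psi$ is a terminal object on both sides, so its component is contractible on both sides.

If $n=0$, they are the spaces of pairs $(x,f\colon x\to c)$, and again \eqref{eq:fill} is bijective on components. The leg given by $\Psi$ is fully faithful, by the hypothesis on $\rho_{ii}$. It is therefore a monomorphism in the underlying $\infty$-categories of $\mL$ and of $\hh\mL$, and its component is contractible on both sides.
\end{proof}

\subsection{The coherence theorem}
Once a pseudofunctor $\Phi\colon\hh\mK\to\hh\mL$ is fixed, we regard every $(\infty,2)$-category over $\mK$ as lying over $\hh\mL$.

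\begin{theorem}\label{th:coherence}
Let $\Phi\colon\hh\mK\to\hh\mL$ be a pseudofunctor, and assume one of the following:
\begin{itemize}
\item[(a)] $\mK$ has adjoint cocones;
\item[(b)] $\mK$ has exact cocones, $\mL$ has comma objects, and $\Phi$ preserves absolute right liftings.
\end{itemize}
Then every functor $\mA\to\mK$ with $\mA$ small factors as $\mA\to\mA^+\to\mK$, where $\mA^+$ is small and $\Lift(\mA^+)$ is $2$-connected. In particular $\Lift(\mA)$ is non-empty.
\end{theorem}

\begin{proof}
Choose a localization $\bO(I)\to\mA$ by Proposition~\ref{prop:poset}. Choose an adjoint, respectively exact, cocone on the lax diagram $\bO(I)\to\mA\to\mK$. This defines a functor to $\mK$ from the pushout
\[\mA^+=\mA\amalg_{\bO(I)}\bO(I^\triangleright).\]
The functor $\bO(I^\triangleright)\to\mA^+$ is a localization, so $\Lift(\mA^+)\simeq\Lift(\bO(I^\triangleright))$ by Lemma~\ref{lem:localization}. The $2$-cells $\Phi\rho_{ij}$ are represented by absolute right liftings of $\mL$: in case (a) because $\Phi$ preserves adjoint cocones, and in case (b) by Lemma~\ref{lem:comma}. We conclude by Proposition~\ref{prop:liftcocone}.
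\end{proof}

\section{Proof of the rigidity theorem}\label{sec:rigidity}

The $(\infty,2)$-categories of interest are large, and a large inverse system of connected spaces may have empty limit. A mild generation condition will make our system essentially constant.

\subsection{Bounded \texorpdfstring{$(\infty,2)$}{(infinity,2)}-categories}
A \emph{piece} $\mA$ of $\mK$ consists of a small set of objects, together with essentially small replete full subcategories $\mA(x,y)\subseteq\mK(x,y)$ which contain the identities and are closed under composition. It is a small $(\infty,2)$-category, and $\mA\to\mK$ is locally fully faithful. Every small family of pieces is contained in a piece, and $\mK$ is the colimit of its pieces.

\begin{definition}
An inclusion of pieces $j\colon\mA_0\to\mA$ is \emph{generating} if the functor
\[N\colon\mA\to\Fun(\mA_0^{\op},\Cat_\infty),\qquad x\mapsto\mA(j-,x),\]
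is locally fully faithful. We call $\mK$ \emph{bounded} if there is a piece $\mA_0$ such that every piece is contained in some $\mA\supseteq\mA_0$ for which $\mA_0\to\mA$ is generating.
\end{definition}

\begin{lemma}\label{lem:generating}
Let $j\colon\mA_0\to\mA$ be generating, and let $F\colon\mA\to\mL$ be locally fully faithful. Then
\[\pi_n(\Map(\mA,\mL),F)\to\pi_n(\Map(\mA_0,\mL),Fj)\]
is an isomorphism for $n\ge2$.
\end{lemma}

\begin{proof}
Exchanging the two variables of $\mA(j-,-)$, the Yoneda lemma gives $\Nat(N,N)\simeq\Nat(j,j)$. The restriction $\Nat(\id_{\mA},\id_{\mA})\to\Nat(j,j)$ is thereby identified with postcomposition with $N$, so it is fully faithful. So are the functors
\[\Nat(\id_{\mA},\id_{\mA})\to\Nat(F,F),\qquad\Nat(j,j)\to\Nat(Fj,Fj).\]
Thus restriction is an equivalence $\Aut(\id_F)\to\Aut(\id_{Fj})$. These are the double loop spaces of the two mapping spaces.
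\end{proof}

\subsection{Extendable lifts}
In this subsection $\Phi$ is a biequivalence satisfying (a) or (b) of Theorem~\ref{th:coherence}, and $\mK$ and $\mL$ have cotensors by $\Delta^1$ and by the $\infty$-groupoid $S^1$. For a piece $\mA$, let $X_{\mA}\subseteq\Lift(\mA)$ be the union of the components of those lifts which extend to every larger piece. Restriction sends $X_{\mB}$ to $X_{\mA}$ for $\mA\subseteq\mB$.

\begin{lemma}\label{lem:extendable}
The space $X_{\mA}$ is non-empty and connected. For all sufficiently large pieces $\mB$, the map $X_{\mB}\to X_{\mA}$ factors through a $2$-connected space.
\end{lemma}

\begin{proof}
Take $\mA^+$ as in Theorem~\ref{th:coherence}. Since it is small, the inclusion $\mA\to\mB$ factors over $\mK$ through $\mA^+$ for all sufficiently large $\mB$. For these $\mB$ we have maps
\[\Lift(\mB)\to\Lift(\mA^+)\to\Lift(\mA),\]
where the first space is non-empty and the second is $2$-connected. Hence $X_{\mA}$ is exactly the component which receives $\Lift(\mA^+)$.
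\end{proof}

\begin{lemma}\label{lem:ff}
Every $F\in X_{\mA}$ is locally fully faithful.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extendable}, $F$ extends to a point of $X_{\mB}$ for every $\mB\supseteq\mA$. We may therefore enlarge $\mA$ whenever convenient.

Let $J$ be $\Delta^1$ or $S^1$. For any $\infty$-category $C$, isomorphism classes of functors $J\to C$ correspond bijectively to those of functors $J\to\h C$. Consequently the cotensor $y^J$, with its universal diagram, represents the functor
\[z\mapsto\pi_0\Fun(J,\h\mK(z,y))^\simeq\]
on the homotopy $1$-category of $\mK$. The same holds in $\mL$, and this description is preserved by biequivalences. So, once $\mA$ contains $y^J$ and its universal diagram, the comparison $F(y^J)\to(Fy)^J$ is an equivalence. If moreover $\mA$ contains the $1$-cell $w\colon x\to y^J$ classifying a diagram $d\colon J\to\mA(x,y)$, then $\Aut(w)\to\Aut(Fw)$ is identified with $\Aut(d)\to\Aut(Fd)$.

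We show by induction on $n$ that $\pi_n\Aut(u)\to\pi_n\Aut(Fu)$ is an isomorphism, for all $\mA$, all $F\in X_{\mA}$ and all $1$-cells $u$ of $\mA$. For $n=0$ this holds because $\Phi$ is a biequivalence. Let $d$ be the constant diagram on $S^1$ with value $u$. Then $\Aut(d)\simeq\Map(S^1,\Aut(u))$, and there is a natural split exact sequence of groups
\[1\to\pi_{n+1}\Aut(u)\to\pi_n\Aut(d)\to\pi_n\Aut(u)\to1.\]
The statement in degree $n$, for $u$ and for the $1$-cell classifying $d$, gives the statement in degree $n+1$ for $u$.

Now regard a $2$-cell $\alpha\colon u\Rightarrow v$ as a diagram on $\Delta^1$. There is a natural fiber sequence
\[\Omega_\alpha\Map(u,v)\to\Aut(\alpha)\to\Aut(u)\times\Aut(v),\]
and we have seen that $F$ is an equivalence on its last two terms. Hence $\Map(u,v)\to\Map(Fu,Fv)$ is an equivalence on all loop spaces. It is bijective on components because $\Phi$ is a biequivalence.
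\end{proof}

\subsection{Rigidity}
We write $\Eq(-,-)$ for spaces of equivalences.

\begin{theorem}\label{th:rigidity}
Let $\mK$ and $\mL$ be $(\infty,2)$-categories with cotensors by $\Delta^1$ and $S^1$, and let $\mK$ be bounded. Assume one of the following:
\begin{itemize}
\item[(a)] $\mK$ has adjoint cocones;
\item[(b)] $\mK$ has exact cocones and $\mL$ has pullbacks.
\end{itemize}
Then every fiber of the map
\[\Eq(\mK,\mL)\to\Eq(\hh\mK,\hh\mL)\]
is $2$-connected. In other words, this map is the $2$-truncation.
\end{theorem}

\begin{proof}
Fix a biequivalence $\Phi$. It preserves absolute right liftings, so the preceding subsection applies. A lift of $\Phi$ to $\mK$ restricts to a point of every $X_{\mA}$. It is thus locally fully faithful by Lemma~\ref{lem:ff}, and it is an equivalence because $\Phi$ is. The fiber over $\Phi$ is therefore
\[\Lift(\mK)\simeq\lim_{\mA}\Lift(\mA)\simeq\lim_{\mA}X_{\mA}.\]
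By boundedness, we may take the limit over the directed poset of those $\mA$ for which $\mA_0\to\mA$ is generating.

Consider first the spaces $Y_{\mA}=\tau_{\le2}X_{\mA}$. By Lemma~\ref{lem:extendable} they are non-empty, and each receives a null-homotopic transition map. So for every space $Z$ the map $Z\to\operatorname{colim}_{\mA}\Map(Y_{\mA},Z)$ is bijective on components. Replacing $Z$ by its iterated loop spaces shows that it is an equivalence. The pro-space $(Y_{\mA})$ is thus equivalent to a point, and $\lim Y_{\mA}$ is contractible.

Choose a point of $\lim Y_{\mA}$, and let $\widetilde X_{\mA}$ be the corresponding fibers of $X_{\mA}\to Y_{\mA}$. They are $2$-connected, and $\lim X_{\mA}\simeq\lim\widetilde X_{\mA}$. Since $\Map(\mA,\hh\mL)$ is $2$-truncated,
\[\pi_n(\widetilde X_{\mA},F)\cong\pi_n(\Map(\mA,\mL),F)\qquad(n\ge3).\]
By Lemmas \ref{lem:ff} and \ref{lem:generating}, these groups restrict isomorphically to those of $\mA_0$. Hence all the transition maps $\widetilde X_{\mB}\to\widetilde X_{\mA}$ are equivalences. The indexing poset is directed, so the limit is equivalent to each $\widetilde X_{\mA}$ and is $2$-connected.
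\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis on cocones cannot be omitted. Let $K(1)$ be Morava $K$-theory at an odd prime. The $\infty$-category of $K(1)$-modules and the derived $\infty$-category of the graded ring $\pi_*K(1)$ have equivalent homotopy $2$-categories \cite{PP21}. They are not equivalent, since $K(1)$ is not a generalized Eilenberg--Mac\,Lane spectrum. Viewed as $(\infty,2)$-categories with invertible $2$-cells, they have all small limits and are bounded, by Lemma~\ref{lem:bounded} below.
\end{remark}

\section{Rigidity of weak category theory}\label{sec:enriched}

\subsubsection{Enriched $\infty$-categories}\label{sec:marked}
Let $\mV$ be a presentably monoidal $\infty$-category. Let $\Mod_{\mV}$ be the $(\infty,2)$-category of presentable right $\mV$-modules, with the $\infty$-categories $\Fun^L_{\mV}(M,M')$ of colimit-preserving linear functors as homs. It has small weighted colimits, cotensors $\Fun(J,M)$, and local initial objects. An object $m\in M$ is \emph{atomic} if $m\otimes-\colon\mV\to M$ has a right adjoint in $\Mod_{\mV}$. Atomic objects are preserved by the $1$-cells which have a right adjoint in $\Mod_{\mV}$. A set of objects \emph{generates} $M$ if it does so under colimits and the action of $\mV$.

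We call $\mV$-\emph{categories} the small $\mV$-enriched $\infty$-categories of \cite{GH15}. They form an $(\infty,2)$-category $\Cat_{\mV}$ which is \emph{presentable}, meaning that it has small tensors and cotensors and that its underlying $\infty$-category is presentable. We use the following description \cite{Hin20,Hei23,RZ25}. Enriched presheaves define a locally fully faithful functor $\mP\colon\Cat_{\mV}\to\Mod_{\mV}$, and a $1$-cell $\mP\mC\to\mP\mC'$ is in its image precisely when it preserves representables. The representables are atomic generators of $\mP\mC$. Conversely, if a small set of atomic objects generates $M$, and $\mC$ is the full enriched subcategory it spans, then $M\simeq\mP\mC$.

The $(\infty,2)$-category $\Pro_{\mV}$ has the $\mV$-categories as objects and $\Fun^L_{\mV}(\mP\mC,\mP\mC')$ as homs. It is equivalent to the full subcategory of $\Mod_{\mV}$ on the modules with a small set of atomic generators. The Morita $(\infty,2)$-category $\Mor_{\mV}$ of algebras and bimodules is equivalent to the full subcategory on the modules with a single atomic generator.

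\subsection{The examples}

\begin{lemma}\label{lem:bounded}
Every presentable $(\infty,2)$-category is bounded. So is every full subcategory of $\Mod_{\mV}$ containing $\mV$.
\end{lemma}

\begin{proof}
Let $\mK$ be presentable. Choose a regular $\kappa$ such that its underlying $\infty$-category is $\kappa$-compactly generated and tensoring with $\Delta^1$ preserves $\kappa$-compact objects. Let $\mA_0$ be the full subcategory on these objects. The functor $\mK\to\Fun(\mA_0^{\op},\Cat_\infty)$ preserves $\kappa$-filtered colimits, and every object is such a colimit of objects of $\mA_0$. By the Yoneda lemma this functor is fully faithful. Hence $\mA_0\to\mA$ is generating for every full piece $\mA\supseteq\mA_0$.

For the second claim, choose $\kappa$ such that $\mV$ is $\kappa$-compactly generated and its subcategory $\mV^\kappa$ of $\kappa$-compact objects is monoidal. Let $\mA_0$ have the single object $\mV$, with endomorphisms $\mV^\kappa\subseteq\mV\simeq\Fun^L_{\mV}(\mV,\mV)$. Presheaves on $\mA_0$ are $\infty$-categories with a right action of $\mV^\kappa$.

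Consider a piece containing $\mA_0$. Choose a regular $\lambda\ge\kappa$ such that its objects $M$ are $\lambda$-compactly generated, and such that $\lambda$-compact objects are preserved by its $1$-cells and by the functors $-\otimes v\colon M\to M$ for $v\in\mV^\kappa$. Let $\mA$ be the piece with the same objects and with all the $1$-cells preserving $\lambda$-compact objects. Then $\mA(\mV,M)=M^\lambda$, since $\mV^\kappa$ generates $\mV^\lambda$ under $\lambda$-small colimits and retracts. It remains to see that restriction
\[\Fun^L_{\mV}(M,M')\to\Fun_{\mV^\kappa}(M^\lambda,M')\]
is fully faithful. By the bar resolution, it is the limit over $[n]\in\Delta$ of the restrictions
\[\Fun^L(M\otimes\mV^{\otimes n},M')\to\Fun(M^\lambda\times(\mV^\kappa)^n,M').\]
These are fully faithful, because $M\otimes\mV^{\otimes n}$ is a reflective localization of the $\infty$-category of presheaves on $M^\lambda\times(\mV^\kappa)^n$.
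\end{proof}

\begin{theorem}\label{th:examples}
The following $(\infty,2)$-categories are bounded and have cotensors by $\Delta^1$ and $S^1$. Those in \textup{(a)} have adjoint cocones, and those in \textup{(b)} have exact cocones.
\begin{itemize}
\item[(a)] $\Cat^{\mathrm{ex}}$, $\Mod_{\mV}$, $\Pro_{\mV}$, and $\Mor_{\mV}$ when $\mV$ is semiadditive.
\item[(b)] $\Cat_{\mV}$, $\Fun(\mD,\Cat_\infty)$ for a small $(\infty,2)$-category $\mD$, and the $(\infty,2)$-category $\Cat(\mX)$ of complete Segal objects in an $\infty$-topos $\mX$.
\end{itemize}
\end{theorem}

\begin{proof}
The $(\infty,2)$-category $\Cat^{\mathrm{ex}}$ and those in (b) are presentable, so Lemma~\ref{lem:bounded} gives boundedness in all cases. Cotensors need to be checked only for $\Pro_{\mV}$ and $\Mor_{\mV}$. The evaluation functors $\Fun(J,M)\to M$ are jointly conservative and have left adjoints in $\Mod_{\mV}$. The images of a set of atomic generators of $M$ under these left adjoints form a set of atomic generators of $\Fun(J,M)$. If $M\in\Mor_{\mV}$ we obtain at most two generators, and in the semiadditive case their sum is atomic.

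Proposition~\ref{prop:existence} provides adjoint cocones in $\Cat^{\mathrm{ex}}$ and $\Mod_{\mV}$.

For a lax diagram in $\Pro_{\mV}$, take its lax colimit $M$ in $\Mod_{\mV}$. The images of the legs $f_i$ generate $M$: the colimit cocone factors through the submodule they generate, so the inclusion of this submodule has a section. The $f_i$ have right adjoints, so they preserve atomic objects. Hence $M$ lies in $\Pro_{\mV}$, with the objects $f_i(s)$, for $s$ representable, as atomic generators. Let $\mC$ be the $\mV$-category they span.

If the diagram comes from $\Cat_{\mV}$, then all the $1$-cells of this cocone with vertex $\mP\mC$ preserve representables. It is therefore the image of a cocone in $\Cat_{\mV}$, which is exact because $\mP$ is locally fully faithful.

If $\mV$ is semiadditive and the diagram lies in $\Mor_{\mV}$, let $\mC'$ be the full enriched subcategory of $M$ spanned by the objects of $\mC$ and their coproduct. Every object of $\mC'$ is a retract of this coproduct, so $\mP\mC'$ lies in $\Mor_{\mV}$. The $1$-cell $\mP\mC\to\mP\mC'$ has a right adjoint with invertible unit. Composing with it gives an adjoint cocone in $\Mor_{\mV}$.

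Let $F$ be a lax diagram in $\Fun(\mD,\Cat_\infty)$. Adjoining initial objects pointwise gives a lax diagram $F^\triangleleft$ in $\Fun(\mD,\Cat_\bot)$, where $\Cat_\bot$ consists of small $\infty$-categories with an initial object and functors preserving it. This $(\infty,2)$-category is presentable and has local initial objects, so $F^\triangleleft$ has an adjoint cocone, which remains adjoint in $\Fun(\mD,\Cat_\infty)$. Compose it with the transformation $F\to F^\triangleleft$. The components of the latter are fully faithful, so the result is an exact cocone on $F$.

Finally, write $\mX$ as a left exact localization of a presheaf $\infty$-category. Then $\Cat(\mX)$ is reflective in some $\Fun(\mD,\Cat_\infty)$. The reflector is computed levelwise on complete Segal objects, so it preserves finite limits and cotensors by $\Delta^1$. By Lemma~\ref{lem:comma} it preserves exact cocones.
\end{proof}

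Together, Theorems \ref{th:rigidity} and \ref{th:examples} prove the first theorem of the introduction.

\subsection{The equipment determines the base}
Let $\bE(\mV)$ be the equipment $\hh\Cat_{\mV}\to\hh\Pro_{\mV}$, in the sense of Wood \cite{Woo82}. The $1$-cells of $\hh\Pro_{\mV}$ which preserve representables are called \emph{vertical}. An \emph{equipment biequivalence} $\bE(\mV)\to\bE(\mW)$ is a biequivalence $\hh\Pro_{\mV}\to\hh\Pro_{\mW}$ which restricts to a biequivalence of the vertical $2$-categories; compare \cite[\S2.2]{Leo26}. Two of them are \emph{equivalent} if they are related by a pseudonatural equivalence whose components are vertical equivalences. A monoidal equivalence $\varphi\colon\mV\to\mW$ induces an equipment biequivalence $\varphi_!$.

\begin{theorem}\label{th:equipments}
Let $\mV$ and $\mW$ be presentably monoidal $\infty$-categories. Every equipment biequivalence $\Phi\colon\bE(\mV)\to\bE(\mW)$ is equivalent to $\varphi_!$ for a monoidal equivalence $\varphi\colon\mV\to\mW$, which is unique up to monoidal natural equivalence.
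\end{theorem}

\begin{proof}
Let $\one_{\mV}$ be the unit $\mV$-category, so that $\mP\one_{\mV}=\mV$. The vertical arrows $\one_{\mV}\to\mC$ are the representables of $\mP\mC$. A $\mV$-category is empty if and only if it has a vertical arrow to every $\mV$-category, so $\Phi$ preserves and reflects emptiness. Among the non-empty $\mV$-categories, $\one_{\mV}$ is characterized up to vertical equivalence by two properties: it has a vertical arrow to each of them, and all its vertical endomorphisms are isomorphic to the identity. Hence there is a vertical equivalence $e\colon\one_{\mW}\to\Phi\one_{\mV}$.

By Theorems \ref{th:rigidity} and \ref{th:examples}, $\Phi$ lifts to an equivalence $F\colon\Pro_{\mV}\to\Pro_{\mW}$. The monoidal $\infty$-category of endomorphisms of $\one_{\mV}$ is $\mV$, so $F$ and $e$ induce a monoidal equivalence $\varphi\colon\mV\to\mW$. The module $\mP\mC$ is $\Pro_{\mV}(\one_{\mV},\mC)$, with $\mV$ acting by precomposition. Therefore the action of $F$ on hom $\infty$-categories gives equivalences
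\[\mP\mC\simeq\Pro_{\mV}(\one_{\mV},\mC)\to\Pro_{\mW}(\one_{\mW},F\mC)\simeq\mP(F\mC),\]
which are linear with respect to $\varphi$ and natural in $\mC$. They form a natural equivalence $\varphi_!\simeq F$. We obtain a pseudonatural equivalence $\eta\colon\varphi_!\to\Phi$ with $\eta_{\one_{\mV}}\cong e$.

For a vertical arrow $c\colon\one_{\mV}\to\mC$ we have $\eta_{\mC}\circ\varphi_!c\cong\Phi c\circ e$. As $c$ varies, $\varphi_!c$ runs through all the representables of $\varphi_!\mC$, and $\Phi c\circ e$ through all those of $\Phi\mC$. So $\eta_{\mC}$ and its inverse are vertical, and $\Phi$ is equivalent to $\varphi_!$.

Suppose now that $\varphi_!$ and $\psi_!$ are equivalent. The fibers in Theorem~\ref{th:rigidity} are connected, so the given pseudonatural equivalence lifts to a natural equivalence of functors $\Pro_{\mV}\to\Pro_{\mW}$. Its component at $\one_{\mV}$ is a vertical endomorphism of $\one_{\mW}$, hence is isomorphic to the identity. Thus $\varphi_!\simeq\psi_!$ as functors of pointed $(\infty,2)$-categories. Taking endomorphisms of the base points gives $\varphi\simeq\psi$ as monoidal functors.
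\end{proof}

\begin{corollary}
Every self-biequivalence of the equipment $\bE(\mS)$ of $\infty$-categories is equivalent to the identity. In particular, the biequivalences of \cite[\S5]{Leo26} between the equipments of quasicategories, simplicial categories and topological categories are unique up to equivalence.
\end{corollary}

\begin{proof}
The $\infty$-category $\mS$ of spaces is the initial presentably monoidal $\infty$-category, so its space of monoidal self-equivalences is contractible. The equipment $\bE(\mS)$ is the one denoted $\bE_{qP}$ in \cite[\S5]{Leo26}, where it is shown to be biequivalent to the other three.
\end{proof}

\begin{corollary}
Two $\mathbb E_2$-ring spectra have biequivalent equipments of categories enriched in their modules if and only if they are equivalent as $\mathbb E_2$-ring spectra.
\end{corollary}

\begin{proof}
The functor sending an $\mathbb E_2$-ring to its presentably monoidal $\infty$-category of modules is fully faithful \cite[7.1.2.6]{HA}.
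\end{proof}

\begin{remark}
No finite truncation of the base determines its equipment. For fixed $n,k\ge1$ and large primes, Barkan \cite{Bar23} shows that $E(n)$-local spectra have the same symmetric monoidal homotopy $k$-category as an algebraic model. The two $\infty$-categories are not equivalent, so by Theorem~\ref{th:equipments} their formal category theories differ.
\end{remark}

\section{Addendum: strict models}\label{sec:strict}

We translate Theorem~\ref{th:equipments} to the equipments $\bE_{\bV}$ of \cite[\S3]{Leo26}. Their objects are the $\bV$-categories $A$ with fibrant and cofibrant homs. The horizontal arrows are left Quillen $\bV$-functors $\Psh(A)\to\Psh(B)$ between projective model categories, and one inverts the transformations which are weak equivalences on cofibrant objects. The vertical arrows are those which preserve representables up to weak equivalence.

In this section $\bV$ and $\bW$ are left proper, tractable symmetric monoidal model categories with cofibrant unit, satisfying the monoid axiom. Examples are simplicial sets, with the Kan--Quillen or the Joyal structure, chain complexes with the projective structure, and symmetric spectra. Let $\mV$ be the monoidal $\infty$-category presented by $\bV$. By Haugseng's rectification theorem \cite[Theorem 1.1]{Hau15}, every $\mV$-category is equivalent to the one, denoted $A_\infty$, presented by a strict $\bV$-category $A$. After a fibrant and a cofibrant replacement with fixed set of objects, we may assume that the homs of $A$ are fibrant and cofibrant.

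\begin{lemma}\label{lem:strict}
There is an equipment biequivalence $\bE_{\bV}\to\bE(\mV)$.
\end{lemma}

\begin{proof}
Let $P(A)$ be the localization of the category of cofibrant objects of $\Psh(A)$. Localization preserves products, so $P(A)$ is a presentable $\mV$-module, and $P$ is a pseudofunctor from the horizontal $2$-category of $\bE_{\bV}$ to $\hh\Mod_{\mV}$. The evaluation functors $\mathrm{ev}_a$ are jointly conservative. They are also left Quillen \cite[Lemma 3.1]{Leo26}, so the adjunctions $A(-,a)\otimes-\dashv\mathrm{ev}_a$ descend to $\Mod_{\mV}$. Thus the representables are atomic generators of $P(A)$. The strict Yoneda embedding induces a fully faithful $\mV$-functor $A_\infty\to P(A)$ with these as its image. By \ref{sec:marked}, $P(A)\simeq\mP(A_\infty)$, compatibly with representables. In view of the rectification theorem, it only remains to show that $P$ is an equivalence on hom-categories.

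Let $D$ be the $\infty$-category presented by the projective model structure on $\bV$-functors $A\to\Psh(B)$. By \cite[Lemma 3.7]{Leo26}, it suffices to show that left Kan extension induces an equivalence $D\to\Fun^L_{\mV}(P(A),P(B))$. This functor commutes with evaluation to $\prod_{a\in A}P(B)$. On both sides evaluation is a conservative, colimit-preserving right adjoint, hence monadic. The free diagram $A(a,-)\otimes m$ on a cofibrant $m$ is sent to $\mathrm{ev}_a(-)\otimes m$, which is the corresponding free object of the target. We conclude by \cite[4.7.3.16]{HA}.
\end{proof}

\begin{corollary}\label{cor:strict}
The equipments $\bE_{\bV}$ and $\bE_{\bW}$ are biequivalent if and only if $\bV$ and $\bW$ present equivalent monoidal $\infty$-categories.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:strict} and Theorem~\ref{th:equipments}.
\end{proof}

\appendix

\section{Resolutions by posets}\label{ap:posets}

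We prove Proposition~\ref{prop:poset}. Scaled simplicial sets form a cartesian model category, with the monomorphisms as cofibrations, which presents $(\infty,2)$-categories \cite[4.2.6, 4.2.7]{Lur09}, \cite{GHL22}. Up to the choice of orientation of $2$-cells, $\bO(X)$ is presented by $X$ with only its degenerate triangles thin. Declaring more triangles thin inverts the corresponding $2$-cells. This has three consequences.
\begin{itemize}
\item[(O1)] The functor $\bO$ preserves coproducts, pushouts along monomorphisms and sequential unions.
\item[(O2)] Every small $(\infty,2)$-category receives a localization from some $\bO(X)$.
\item[(O3)] The functor $\bO(X\times\Delta^1)\to\bO(X)\times[1]$ is a localization.
\end{itemize}

Call a map $u$ of simplicial sets \emph{localizing} if $\bO(u)$ is a localization. Such maps are closed under composition. By (O1), they are also closed, in the category of arrows, under coproducts, pushouts along monomorphisms and sequential unions. We refer to this as \emph{gluing}.

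\begin{lemma}\label{lem:reflection}
Let $\phi\colon P\to Q$ and $s\colon Q\to P$ be maps of posets with $\phi s=\id$ and $\id\le s\phi$. Then $\phi$ is localizing.
\end{lemma}

\begin{proof}
A natural transformation is invertible when its components are, so any projection $\mA\times[1]\to\mA$ is a localization. By (O3), the projection $\mathrm{pr}\colon P\times[1]\to P$ is localizing.

Factor $\bO(\phi)$ as a localization $\ell\colon\bO(P)\to\mB$ followed by a conservative functor $q$. The inequality $\id\le s\phi$ is a map $H\colon P\times[1]\to P$ with $\phi H=\phi\,\mathrm{pr}$. By orthogonality, $\ell\,\bO(H)$ factors through $\bO(\mathrm{pr})$. Restricting to the two ends gives
\[\ell\simeq\ell\,\bO(s\phi)\simeq\ell\,\bO(s)\,q\,\ell.\]
As $\ell$ is an epimorphism, $\ell\,\bO(s)\,q\simeq\id$. Also $q\,\ell\,\bO(s)\simeq\bO(\phi s)=\id$. So $q$ is an equivalence.
\end{proof}

For a simplicial subset $Y$ of the nerve of a poset, let $\operatorname{sd}Y$ be the poset of its nondegenerate simplices.

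\begin{lemma}\label{lem:sd}
The last vertex map $\operatorname{sd}Y\to Y$ is localizing.
\end{lemma}

\begin{proof}
For $Y=\Delta^n$, apply Lemma~\ref{lem:reflection} with $s(i)=\{0,\dots,i\}$. The construction $\operatorname{sd}$ preserves unions and intersections of simplicial subsets. The general case follows by induction on skeleta and gluing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poset}]
For a simplicial set $X$, let $\Pi X$ be the poset of pairs $(T,\sigma)$, where $T\subset\mathbb N$ is finite and non-empty and $\sigma\colon\Delta^T\to X$. We put $(T,\sigma)\le(T',\sigma')$ if $T\subseteq T'$ and $\sigma'$ extends $\sigma$. The $k$-simplices of $\Pi X$ are given by
\[(\Pi X)_k=\coprod_{T_0\subseteq\dots\subseteq T_k}\operatorname{Hom}(\Delta^{T_k},X),\]
so $\Pi$, as an endofunctor of simplicial sets, preserves colimits and monomorphisms. Restricting $\sigma$ along $(\max T_0,\dots,\max T_k)$ defines a natural map $\Pi X\to X$. By (O2) it suffices to show that this map is localizing. By induction on skeleta and gluing, we may assume that $X=\Delta^n$.

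Let $R$ be the set $\mathbb N\times[n]$, ordered by declaring $(t,i)<(t',i')$ when $t<t'$ and $i\le i'$. Sending $\sigma$ to its graph identifies $\Pi\Delta^n$ with $\operatorname{sd}R$, and our map with the composite
\[\operatorname{sd}R\to R\to[n].\]
The first map is localizing by Lemma~\ref{lem:sd}. For the second, put $s_m(i)=(m+1+i,i)$ and
\[R_m=\{(t,i):t\le m\}\cup\{s_m(i):i\in[n]\}.\]
Lemma~\ref{lem:reflection} applies to the projection $R_m\to[n]$ and its section $s_m$. We have $R_m\subseteq R_{m+n+1}$, and $R$ is the union of the sequence $(R_{k(n+1)})_{k\ge0}$. So $R\to[n]$ is localizing by gluing.
\end{proof}

\end{document}
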